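\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb{R}}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\def\N{\mathcal{N}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cG{\mathcal{G}}
\def\A{\mathfrak{A}}
\def\Rm{\mathrm{Rm}}
\def\sgn{\operatorname{sgn}}
\def\diag{\operatorname{diag}}

\title[Continuum Limit of Area Regge Calculus]{The Nonlinear Continuum Limit of Area Regge Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the local continuum limit of area Regge calculus, the simplicial model of gravity whose variables are triangle areas and whose equations require all deficit angles to vanish. We prove that every Ricci-flat Riemannian four-metric, and every analytic vacuum spacetime, is locally the limit of exact solutions of these equations. The relative error in the edge lengths is of second order in the mesh size $h$, which is optimal for every curved metric. Conversely, a metric approximated with error $o(h)$ is Ricci-flat. Previously, the emergence of general relativity from this model had been derived for the theory linearised about flat space.
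\end{abstract}

\maketitle

\section{Introduction}

A basic requirement on a discrete model of gravity is that its solutions reproduce those of Einstein's equations under refinement. In Regge's model \cite{Regge} the variables are the edge lengths of a triangulation. Loop quantum gravity and spin foam models lead instead to the areas of the triangles \cite{Rovelli}, and Regge's action, regarded as a function of the areas, defines \emph{area Regge calculus} \cite{BRW}. Its equations state that every deficit angle is zero. Since deficit angles carry the curvature in Regge's model, it has long been doubted that these equations can describe gravity. This doubt is closely tied to the flatness problem of spin foams \cite{Bonzom,HK}.

Barrett, Ro\v{c}ek and Williams \cite{BRW} observed that solutions need not be flat, because neighbouring simplices may disagree about the lengths of their common edges. Special exact solutions were constructed in \cite{WW}, and the degrees of freedom were studied in \cite{ADH}. Neiman \cite{Neiman} argued that nontrivial Euclidean solutions are associated with nonzero scalar curvature, which would rule out the Euclidean theory. The strongest positive results are those of Dittrich \cite{Dittrich} and of Dittrich and Kogios \cite{DK}. By explicit calculation on two lattices, they found that the action linearised about flat space reduces at long wavelengths to the linearised Einstein--Hilbert action. Recent work recovers Regge's length dynamics by adding constraints \cite{BDS}, argues that curved spin foam configurations must have mismatched shapes \cite{Perini}, and develops continuum area metric theories, for which a comparison with spin foams beyond linear order is posed as a problem \cite{Dittrich26}. To our knowledge, it has remained open whether exact solutions of the area equations can converge to a prescribed curved vacuum metric, such as that of Schwarzschild.

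In the present work we answer this question locally, in both signatures and without symmetry assumptions. We construct exact solutions converging to any analytic Ricci-flat metric, determine the optimal rate, and show that only Ricci-flat metrics can be approximated at that rate.

The construction has to overcome two obstacles. First, the individual equations are not consistent with Einstein's: geodesic edge lengths produce deficit angles of order $h^2$ whether or not the metric is Ricci-flat. We regard the triangles of a periodic triangulation as a multilattice with fifty species. Ten \emph{net forces} per cell are then smaller by a factor $h^2$ exactly when Einstein's equations hold, and the other residuals can be absorbed by internal variables of the cell. Such a separation of net and internal forces is used for dislocations in multilattices in \cite{OOWZ}; for the length equations, the role of averaging was observed in \cite{Miller,BG}.

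Second, displacing a vertex is an exact symmetry of flat solutions which is broken by curvature and by shape mismatch \cite{BD,DH,ADH}. Four equations per vertex are therefore almost, but not exactly, redundant. We control them by choosing a cell that has one additional zero mode and exciting this mode with amplitude $h^2$. This gives the vertex positions a nondegenerate equation of their own, whatever the curvature is.

\subsection{Outline}
Section~\ref{sec:model} defines the model and states the existence result, Theorem~\ref{thm:exist}, and its converse, Theorem~\ref{thm:limit}. Consequences are given in Section~\ref{sec:appl}, followed by concluding remarks. The proofs occupy Sections~\ref{sec:limit} and~\ref{sec:exist}. The finite-dimensional calculations, all of which can be checked by hand, are in Appendix~\ref{app}.

\subsection{Notation}
Constants $C,c>0$ are independent of $h$. Metrics have signature $(+,+,+,+)$ or $(-,+,+,+)$. We write $\Rm$ for the curvature tensor with lower indices and $G$ for the Einstein tensor with upper indices. Four-simplices, triangles and edges are denoted by $\sigma$, $t$ and $e$, and an edge is identified with its vector. The coordinate ball of radius $R$ about $0$ is $B_R$.

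\section{Model Problem and Main Results}\label{sec:model}

\subsection{Kinematics}
Let $\T$ be a triangulation of a region of $\R^4$ by affine simplices. A constant metric $\gamma$ on a simplex $\sigma$ is determined by the ten squared lengths $s_e=\gamma(e,e)$. It is \emph{admissible} if its restrictions to the triangles and tetrahedra of $\sigma$ are nondegenerate. The area of a triangle with edges $e,e'$ is
\[
a_t=\tfrac12\big|\gamma(e,e)\gamma(e',e')-\gamma(e,e')^2\big|^{1/2}.
\]
An admissible metric is \emph{regular} if the $10\times10$ matrix $(\partial a_t/\partial s_e)$ is invertible, so that the areas are local coordinates.

A \emph{configuration} assigns an admissible metric $\gamma^\sigma$ to each $\sigma$ in such a way that all simplices containing a triangle give it the same area. The squared lengths $s^\sigma_e$ may depend on $\sigma$. The configuration is regular if every $\gamma^\sigma$ is.

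Our solutions live on the Kuhn triangulation $\K$, as do the expansions of \cite{RW,Dittrich}. Put $e_A=\sum_{a\in A}e_a$ for $A\subset\{1,2,3,4\}$. Then $\K$ consists of the $\mathbb Z^4$-translates of the simplices
\[
\sigma_\pi=[\,0,\ e_{\pi_1},\ e_{\pi_1}+e_{\pi_2},\ e_{\pi_1}+e_{\pi_2}+e_{\pi_3},\ e_{\{1,2,3,4\}}\,],\qquad \pi\in S_4 .
\]
Its triangles fall into $50$ translation classes $[0,e_A,e_A+e_B]$, indexed by ordered pairs $(A,B)$ of disjoint nonempty sets. The point reflection $x\mapsto-x$ preserves $\K$. It acts on $\R^{50}$ by the involution $\iota$ that exchanges $(A,B)$ and $(B,A)$. We write $\K_h(\Omega)$ for the set of simplices of $h\K$ contained in $\Omega$.

\subsection{Action}
Let $b_0,\dots,b_4$ be the barycentric coordinates of $\sigma$, and put $Q_{ij}=\gamma^{-1}(db_i,db_j)$. For the triangle $t$ omitting the vertices $i,j$, put $c=Q_{ij}/|Q_{ii}Q_{jj}|^{1/2}$. The dihedral angle at $t$ is
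\[
\theta^\sigma_t=\begin{cases}
\arccos(-c)&\text{if the normal plane of $t$ is Euclidean},\\
\operatorname{arsinh}c&\text{if }Q_{ii}Q_{jj}<0,\\
\sgn(c)\operatorname{arcosh}|c|&\text{otherwise}.
\end{cases}
\]
The deficit angle of an interior triangle is $\epsilon_t=2\pi-\sum_{\sigma\supset t}\theta^\sigma_t$ if its normal plane is Euclidean, and $\epsilon_t=-\sum_{\sigma\supset t}\theta^\sigma_t$ if it is Lorentzian. In all configurations considered below, this type does not depend on $\sigma$. A triangulation of flat space has zero deficit angles; see Appendix~\ref{app:flat} for the Lorentzian case.

If $|\sigma|$ is the volume, then $a_t=12|\sigma|\,|Q_{ii}Q_{jj}-Q_{ij}^2|^{1/2}$. In all three cases, differentiation therefore gives
\begin{equation}\label{eq:kappa}
a_t\,d\theta^\sigma_t=12|\sigma|\,\kappa_t,\qquad
\kappa_t:=dQ_{ij}-\frac{Q_{ij}}2\Big(\frac{dQ_{ii}}{Q_{ii}}+\frac{dQ_{jj}}{Q_{jj}}\Big).
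\end{equation}
From $\sum_jQ_{ij}=0$ we obtain Schl\"afli's identity and its exterior derivative,
\begin{equation}\label{eq:schlafli}
\sum_{t\subset\sigma}a_t\,d\theta^\sigma_t=0,\qquad \sum_{t\subset\sigma}da_t\wedge d\theta^\sigma_t=0 .
\end{equation}
Near a regular configuration, the action $\sum_ta_t\epsilon_t$, with its usual boundary term, is a function of the areas. By \eqref{eq:schlafli} its gradient is $(\epsilon_t)_t$, and $\partial\epsilon_t/\partial a_{t'}$ is symmetric. A \emph{solution} is a configuration that satisfies the area Regge equations
\begin{equation}\label{eq:AR}
\epsilon_t=0\qquad\text{for every interior triangle }t.
\end{equation}

\subsection{Continuum Predictor}\label{sec:pred}
Let $g$ be a smooth metric near the closure of a ball $\Omega\subset\R^4$. If $g$ is Riemannian, a \emph{uniform family} is a family of triangulations $\T_h$ of subsets of $\Omega$, with $h\to0$, such that all simplices have diameter at most $Ch$ and volume at least $ch^4$, and every compact subset of $\Omega$ is eventually covered. If $g$ is Lorentzian, the term means that $\T_h=\K_h(\Omega)$ and that $g(x)$ is admissible on the simplices of $\K$ for all $x\in\overline\Omega$.

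Let $s_g(p,q)$ be the signed squared length of the short geodesic from $p$ to $q$. The \emph{predictor} is the configuration with $\bar s_e=s_g(p,q)$ for $e=[p,q]$. We denote its areas and angles by $\bar a_t,\bar\theta^\sigma_t,\bar\epsilon_t$. The error and the shape mismatch of a configuration on $\T_h$ are
\[
\delta_h=h^{-2}\max_{e\subset\sigma}|s^\sigma_e-\bar s_e|,\qquad
\mu_h=h^{-2}\max_{e\subset\sigma\cap\sigma'}|s^\sigma_e-s^{\sigma'}_e|\le2\delta_h .
\]
Note that $|\gamma^\sigma-g|\le C(h+\delta_h)$ on each $\sigma$.

\subsection{Reference Cell}
Let $\gamma$ be a constant metric that is regular on every $\sigma_\pi$. Let $\mathsf a(\gamma)\in\R^{50}$ be its vector of areas and $\omega(\gamma)$ the volume of a lattice cell. Areas near $\mathsf a(\gamma)$ define periodic configurations, with deficit angles $\mathcal E(a)\in\R^{50}$. The map $\mathcal E$ is the gradient of the action per cell. We set
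\[
J(\gamma)=D\mathsf a(\gamma),\qquad H(\gamma)=D\mathcal E(\mathsf a(\gamma)).
\]
Then $J$ is injective, $\iota J=J$ and $H=H^T$. Also $HJ=0$, because $\mathcal E(\mathsf a(\gamma))=0$.

Given a reference metric $\gamma_0$, we put $J_0=J(\gamma_0)$ and $\omega_0=\omega(\gamma_0)$. The internal variables of the cell form the space $\N=(\operatorname{ran}J_0)^\perp\cong\R^{40}$, with orthogonal projection $P$. We also define
\[
W(F,m)=\tfrac12\,m\cdot H(F^T\gamma_0F)\,m,\qquad F\text{ near }I,\quad m\in\R^{50}.
\]

\begin{proposition}\label{prop:cell}
In each signature there are a regular metric $\gamma_0$, a non-null covector $\xi$ and a vector $n_0\in\N$ with $\iota n_0=n_0$ and $H(\gamma_0)n_0=0$, such that
\[
w(v,n):=W(I+v\xi^T,n),\qquad (v,n)\in\R^4\times\N,
\]
has invertible Hessian at $(0,n_0)$.
\end{proposition}

This is proved in Appendix~\ref{app:cell}.

\subsection{Main Results}

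\begin{theorem}[Existence of convergent solutions]\label{thm:exist}
Let $g$ be a real-analytic Riemannian or Lorentzian metric on a four-manifold, with $\operatorname{Ric}(g)=0$. Every point is the centre of an analytic coordinate ball $\Omega$ with the following property. The family $\K_h(\Omega)$ is uniform, and for all sufficiently small $h>0$ it carries a regular solution of \eqref{eq:AR} with
\[
\delta_h\le Ch^2 .
\]
\end{theorem}

\begin{proof}[Idea of the proof]
We add a corrector of size $h^2$ to the predicted areas and treat the vertex positions as unknowns. After the net forces are divided by the correct powers of $h$, the equations have a limit for which $\xi$ is non-characteristic. An implicit function theorem for formal series in $h$ gives a configuration with residual $e^{-c/h}$. On a ball of radius $R$, the linearised equations have a right inverse of norm at most $Ch^{-4}e^{CR/h}$, so the residual can be removed when $R$ is small. The complete proof is in Section~\ref{sec:exist}.
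\end{proof}

\begin{theorem}[Limits of solutions]\label{thm:limit}
Let $g$ be a smooth metric, and suppose that solutions of \eqref{eq:AR} are given on a uniform family, along a sequence $h\to0$.
\begin{enumerate}
\item[(i)] If $\delta_h=o(h^{2/3})$, then $g$ has zero scalar curvature in $\Omega$.
\item[(ii)] If $\delta_h=o(h)$, then $g$ is Ricci-flat in $\Omega$.
\item[(iii)] If $\delta_h=O(h^2)$ and $\mu_h=o(h^2)$, in particular if $\delta_h=o(h^2)$, then $g$ is flat in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}[Idea of the proof]
We test \eqref{eq:AR} with the area variations induced by a smooth variation of $g$. By \eqref{eq:schlafli}, the term linear in the error can be moved onto the test field, whose deficit angles are $O(h^2)$. Part (iii) follows by rescaling. See Section~\ref{sec:limit}.
\end{proof}

\begin{remark}
The coordinates in Theorem~\ref{thm:exist} are produced by the proof. They solve an equation for the vertex positions, and we make no claim for arbitrary coordinates. We do not assert uniqueness, stability of an evolution scheme, or optimality of the exponents in (i) and (ii). The Lorentzian triangulations contain both spacelike and timelike triangles.
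\end{remark}

\section{Applications and Examples}\label{sec:appl}

Together, the two theorems characterise the vacuum Einstein equations by the vanishing of deficit angles.

\begin{corollary}
For a smooth Riemannian or an analytic Lorentzian four-metric $g$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\operatorname{Ric}(g)=0$.
\item[(b)] Near every point there are solutions of \eqref{eq:AR} on a uniform family with $\delta_h=O(h^2)$.
\item[(c)] Near every point there are such solutions with $\delta_h=o(h)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Riemannian Einstein metrics are analytic in harmonic coordinates \cite{DeTK}, so Theorem~\ref{thm:exist} shows that (a) implies (b). Clearly (b) implies (c), and (c) implies (a) by Theorem~\ref{thm:limit}(ii).
\end{proof}

\begin{corollary}
If $g$ is not flat in $\Omega$, the solutions of Theorem~\ref{thm:exist} satisfy $ch^2\le\mu_h\le2\delta_h\le Ch^2$ for small $h$.
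\end{corollary}

\begin{proof}
If the lower bound failed, Theorem~\ref{thm:limit}(iii) would apply along a sequence.
\end{proof}

These statements apply near every point of the Schwarzschild and Kerr spacetimes, including their horizons, and near every point of a Ricci-flat K3 surface. In particular there are nontrivial Euclidean solutions, and the scalar curvature attributed to such solutions in \cite{Neiman} does not survive in the limits considered here.

\section{Conclusion}
We have shown that the local continuum limit of classical area Regge calculus, in the regime $\delta_h=o(h)$, is vacuum general relativity. No constraint relating areas to lengths has to be added to the action. The curvature of the limit is carried by a shape mismatch of order exactly $h^2$. Global solutions, non-analytic spacetimes and quantum amplitudes are not covered by our arguments.

\section{Proofs: Limits of Solutions}\label{sec:limit}

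We use the following case of the convergence theorem of Cheeger, M\"uller and Schrader \cite{CMS}. For a smooth Riemannian metric, a uniform family and $\chi\in C_c(\Omega)$,
\begin{equation}\label{eq:CMS}
\sum_t\chi(x_t)\,\bar a_t\bar\epsilon_t\longrightarrow\frac12\int\chi\,\mathrm{Scal}_g\,dv_g ,
\end{equation}
where $x_t$ is the barycentre of $t$.

\subsection{Residual of the Predictor}
In normal coordinates at a point $x$,
\begin{equation}\label{eq:normal}
h^{-2}s_g(\exp_xhp,\exp_xhq)=g_x(p-q,p-q)-\tfrac{h^2}3\Rm_x(p,q,q,p)+O(h^3).
\end{equation}
The first term defines a flat configuration on the star of any triangle near $x$. Hence $\bar\epsilon_t=O(h^2)$. If $g$ depends smoothly on a parameter, the same bound holds for derivatives in that parameter.

On $h\K$, \eqref{eq:normal} gives $\bar\epsilon_t=h^2\mathsf d_t(g_x,\Rm_x)+O(h^3)$ at $x=x_t$. Here $\mathsf d_t(\gamma,\Rm)$ is the linearised deficit angle of $(\K,\gamma)$ under the variation $\dot s_{[p,q]}=-\frac13\Rm(p,q,q,p)$, with the origin placed at the barycentre of $t$.

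\begin{lemma}\label{lem:cons}
Let $k$ be a smooth symmetric tensor with compact support in $\Omega$, and let a dot denote the derivative of the predictor of $g+sk$ at $s=0$. On a uniform family,
\begin{equation}\label{eq:weak}
\sum_t\dot a_t\,\bar\epsilon_t\longrightarrow-\frac12\int G^{\mu\nu}k_{\mu\nu}\,dv_g .
\end{equation}
Moreover, for every metric $\gamma$ admissible on $\K$ and every algebraic curvature tensor,
\begin{equation}\label{eq:net}
J(\gamma)^T\mathsf d(\gamma,\Rm)=-\tfrac12\,\omega(\gamma)\,G .
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be Riemannian and take $\chi=1$ near the support of $k$. Let $S_h(s)$ be the left side of \eqref{eq:CMS} for $g+sk$. It has $O(h^{-4})$ terms, each with second derivative $O(h^4)$. Thus $S_h''$ is bounded, and $S_h'(0)$ converges to the derivative of the limit, which is the right side of \eqref{eq:weak}. By \eqref{eq:schlafli}, $S_h'(0)=\sum_t\dot a_t\bar\epsilon_t$.

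On $h\K$, in either signature, the left side of \eqref{eq:weak} is a Riemann sum for $\int Jk\cdot\mathsf d\,dx$, up to $O(h)$. This proves \eqref{eq:net} for positive definite $\gamma$. By \eqref{eq:kappa} and $|\sigma|=\omega/24$,
\[
Jk\cdot\mathsf d=-\frac{\omega}{4}\sum_t d(\log a_t^2)[k]\sum_{\sigma\supset t}\kappa_t^\sigma[\dot s].
\]
After division by $\omega$, both sides of \eqref{eq:net} are therefore rational in $\gamma$ and linear in $\Rm$. So \eqref{eq:net} extends to Lorentzian $\gamma$, and the Riemann sum gives \eqref{eq:weak} in that case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}
Write $\delta=\delta_h$, $\Delta a_t=a_t-\bar a_t$ and $\Delta\theta^\sigma_t=\theta^\sigma_t-\bar\theta^\sigma_t$. Then $\Delta a_t=O(h^2\delta)$ does not depend on $\sigma$, and \eqref{eq:AR} says that $\sum_{\sigma\supset t}\Delta\theta^\sigma_t=\bar\epsilon_t$. The normalised lengths $h^{-2}\bar s_e$ of a simplex stay in a compact set of admissible values. For any variation $y$ of these lengths, the second identity in \eqref{eq:schlafli} gives
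\begin{equation}\label{eq:recip}
\sum_{t\subset\sigma}da_t[y]\,\Delta\theta^\sigma_t=\sum_{t\subset\sigma}d\theta^\sigma_t[y]\,\Delta a_t+O(h^2|y|\delta^2).
\end{equation}

\emph{Part (ii).} Take for $y$ the variation induced by $k$, and sum over $\sigma$. Since $\sum_{\sigma\supset t}\dot\theta^\sigma_t=-\dot\epsilon_t=O(h^2)$,
\[
\sum_t\dot a_t\bar\epsilon_t=-\sum_t\dot\epsilon_t\Delta a_t+O(h^{-2}\delta^2)=O(\delta+h^{-2}\delta^2)\to0 .
\]
By \eqref{eq:weak}, $G=0$.

\emph{Part (i).} Take $k=\chi g$. Let $\chi_\sigma$ be the value of $\chi$ at a point of $\sigma$, and put $\chi_t=\dot a_t/\bar a_t=\chi_\sigma+O(h)$. Integrating Schl\"afli's identity from $\bar s$ to $s^\sigma$ by the trapezoidal rule gives
\[
\sum_{t\subset\sigma}(\bar a_t+\tfrac12\Delta a_t)\Delta\theta^\sigma_t=O(h^2\delta^3).
\]
Apply \eqref{eq:recip} with $y=h^{-2}(\dot s-\chi_\sigma\bar s)=O(h)$. For this variation, $da_t[y]=(\chi_t-\chi_\sigma)\bar a_t$ and $d\theta^\sigma_t[y]=\dot\theta^\sigma_t$. Adding $\chi_\sigma$ times the last display, we get
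\[
\sum_{t\subset\sigma}\chi_t(\bar a_t+\tfrac12\Delta a_t)\Delta\theta^\sigma_t=\sum_{t\subset\sigma}\dot\theta^\sigma_t\Delta a_t+O(h^3\delta^2+h^2\delta^3).
\]
Summation over $\sigma$ yields $\sum_t\dot a_t\bar\epsilon_t=O(\delta+h^{-1}\delta^2+h^{-2}\delta^3)\to0$. By \eqref{eq:weak}, $G$ is trace-free.

\emph{Part (iii).} For each edge choose one of the values $s^\sigma_e$. The resulting configuration has consistent lengths, error $O(h^2)$, and deficit angles $O(\mu_h)=o(h^2)$. Fix $x\in\Omega$ and put $k_y(v,v)=-\frac13\Rm_x(y,v,v,y)$. Along a subsequence, $h^{-1}(\T_h-x)$ converges locally to a triangulation of $\R^4$ with uniformly nondegenerate simplices of bounded size. By \eqref{eq:normal}, a further subsequence produces a variation
\[
\dot s_{[p,q]}=k_p(q-p,q-p)+O(1)
\]
of the flat metric $g_x$ whose linearised deficit angles all vanish. The piecewise constant tensor $\tilde k$ with these edge values satisfies $\tilde k_y=k_y+O(1+|y|)$.

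On each simplex, $\tilde k=\mathcal L_Yg_x$ for an affine field $Y$, unique up to a Killing field. Such a field has a unique continuous continuation across each tetrahedron. Its monodromy around a triangle is the infinitesimal rotation or boost by the linearised deficit angle, which is zero. The complement of the one-skeleton is simply connected, so we obtain a global continuous piecewise affine $Y$. Hence the linearised curvature of $\tilde k$ vanishes as a distribution. The same then holds for the locally uniform limit $k_y=\lim_{L\to\infty}L^{-2}\tilde k_{Ly}$. But $g_x+k$ is the quadratic expansion of $g$ in normal coordinates, so the linearised curvature of $k$ is $\Rm_x$. Thus $\Rm_x=0$. \qed

\section{Proofs: Existence}\label{sec:exist}

Fix $\gamma_0,\xi,n_0$ from Proposition~\ref{prop:cell}. After rescaling $\xi$, we use linear coordinates $x^0,\dots,x^3$ in which $\xi=dx^0$ and $\gamma_0$ is diagonal with entries $\pm1$. The coordinate $x^0$ need not be timelike. Indices $i,j$ now run from $1$ to $3$, and a symmetric tensor $k$ is \emph{tangential} if $k_{0\mu}=0$.

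Choose analytic coordinates on the manifold, centred at the given point, with $g(0)=\gamma_0$. The metric with components $g_\ell(y)=g(\ell y)$ is Ricci-flat for every $\ell$, and equals $\gamma_0$ for $\ell=0$. For $\ell>0$ it is homothetic to $g$. Since \eqref{eq:AR} is scale invariant, it suffices to prove the theorem for one $g_\ell$ with $\ell>0$.

\subsection{Estimate of the Residual Forces}
We treat all translates of $h\K$ at once and divide areas and squared lengths by $h^2$. The unknowns are a map $\phi$, which places the vertices, and an $\R^{50}$-valued corrector $m$. To the triangle of class $t$ with barycentre $x$ we assign the area
\begin{equation}\label{eq:ansatz}
a_t(x)=\bar a_t(x)+h^2m_t(x),
\end{equation}
where $\bar a$ is the predictor of $\gamma=\phi^*g_\ell$. Thus $\bar a$ is computed from the numbers $h^{-2}s_{g_\ell}(\phi(p),\phi(q))$. The metric of each simplex is recovered from its areas by local inversion near $\gamma_0$. Let $\epsilon(x)\in\R^{50}$ be the resulting deficit angles.

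Let $T_rf(x)=f(x+hr)$ and $D_r=h^{-1}(T_r-1)$. A \emph{stencil function} is a real-analytic function of $\ell$, $h$, $\phi(x)$ and finitely many $D_r\phi(x)$ and $T_rm(x)$, defined near the point
\begin{equation}\label{eq:base}
\ell=h=0,\qquad\phi(x)=0,\qquad D_r\phi=r,\qquad T_rm=n_0 .
\end{equation}
For example, $\bar a$ and $\epsilon$ are stencil functions.

Taylor expansion of the shifts turns a stencil function into a formal series $\sum_jh^jP_j[\phi,m]$. Each $P_j$ is analytic in $(\ell,\phi,\nabla\phi,m)$ and polynomial in higher derivatives. In Lemma~\ref{lem:force}(ii) and (iii), $O(h^p)$ means that this series starts at order $p$, which can be checked on smooth real fields. For linear difference operators the coefficients of the series are differential operators, and taking adjoints with respect to $dx$ preserves the order.

We need three difference operators. The first is the derivative $\cH=\cH^*$ of $\epsilon$ with respect to the area field $a$. The others are
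\[
(\cJ k)_t=\sum_{e\subset t}\frac{\partial\bar a_t}{\partial s_e}\,k_{x_e}(e,e),\qquad
\cG Y=\frac{d}{ds}\Big|_{s=0}\bar a[\phi+sY],
\]
where $x_e$ is the midpoint of the edge and $e$ is its vector divided by $h$. The coefficients of $\cH$, $\cJ$ and $h\cG$ are stencil functions, and $\cJ=J(\gamma)+O(h)$. The \emph{net force on a cell} and the \emph{force on a vertex} are
\[
E=\cJ^*\epsilon,\qquad V=\cG^*\epsilon .
\]
By the point symmetry of $\K$,
\begin{equation}\label{eq:parity}
(h,m)\mapsto(-h,\iota m)\quad\text{sends}\quad(\epsilon,E,V)\mapsto(\iota\epsilon,E,V).
\end{equation}
We write $G'$ for the linearised Einstein operator at $\gamma_0$.

\begin{lemma}\label{lem:force}
\begin{enumerate}
\item[(i)] $h^{-2}\epsilon$, $h^{-2}E$ and $h^{-3}V$ are stencil functions.
\item[(ii)] For all $\phi$ and $m$, we have $E=O(h^4)$ and $V=O(h^4)$.
\item[(iii)] If $\ell=0$, then
\begin{equation}\label{eq:lead}
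\epsilon=h^2\,\partial_mW(\nabla\phi,m)+O(h^3),\qquad V=-h^4\operatorname{div}\partial_FW(\nabla\phi,m)+O(h^5).
\end{equation}
If also $\phi(x)=x$ and $m=n_0+J_0k$ for a tensor field $k$, then both leading terms in \eqref{eq:lead} vanish, and there is a constant tensor $E_0$, independent of $k$, such that
\begin{equation}\label{eq:leadE}
E=h^4\big(E_0-\tfrac12\omega_0G'(k)\big)+O(h^5).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In this part, congruences modulo $h^p$ are between analytic functions of the stencil values. The rescaled normal coordinates $p_r=h^{-1}\exp_{\phi(x)}^{-1}\phi(x+hr)$ are stencil functions. Let $a^\flat$ be the areas of the flat configuration with vertices $p_r$ and metric $g_\ell(\phi(x))$. Its deficit angles vanish for all positions $p_r$. By \eqref{eq:normal}, $a\equiv a^\flat$ modulo $h^2$. Hence
\[
\epsilon_t\equiv\sum_{t'}\frac{\partial\epsilon_t}{\partial a_{t'}}(a^\flat)\,(a-a^\flat)_{t'}\pmod{h^4},
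\]
which proves the claims for $\epsilon$ and $E$.

If $x$ is a vertex, then $hV(x)=\sum_{t\ni x}\epsilon_t\,\partial\bar a_t/\partial p_0$, where the centre of the normal coordinates is held fixed. Again by \eqref{eq:normal}, $\partial\bar a/\partial p_0\equiv\partial a^\flat/\partial p_0$ modulo $h^2$. Since $\partial\epsilon_t/\partial a_{t'}$ is symmetric,
\[
hV\equiv\sum_{t'}(a-a^\flat)_{t'}\,\frac{\partial}{\partial p_0}\epsilon_{t'}(a^\flat)=0\pmod{h^4}.
\]

(ii) Let $\cH_s$ be $\cH$ evaluated at $\bar a+sh^2m$. The objects $\bar a,\bar\epsilon,\cJ,\cH_0$ are defined for any smooth metric $\gamma$ near $\gamma_0$. By \eqref{eq:parity}, $\cJ^*\bar\epsilon$ is even in $h$, so \eqref{eq:net} gives
\begin{equation}\label{eq:Ebar}
\cJ^*\bar\epsilon=-\tfrac12h^2\omega(\gamma)G(\gamma)+O(h^4).
\end{equation}
Now vary $\gamma$ in a direction $k$. The normalised squared length of an edge with given midpoint is even in $h$, so its variation is $k_{x_e}(e,e)+O(h^2)$. Thus the variation of $\bar a$ is $\dot a=\cJ k+O(h^2)$. Moreover $\cH_0\dot a$ is the variation of $\bar\epsilon$, which is $O(h^2)$. It follows that $\cH_0\cJ=O(h^2)$. Taking adjoints,
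\begin{equation}\label{eq:JH}
\cJ^*\cH_0=O(h^2).
\end{equation}
Since $\epsilon=\bar\epsilon+h^2\cH_0m+O(h^4)$ and $G(\phi^*g_\ell)=0$, we obtain $E=O(h^4)$.

For the vertex force, write
\begin{equation}\label{eq:Vsplit}
V[\phi,m]=V[\phi,0]+h^2\int_0^1(\cH_s\cG)^*m\,ds .
\end{equation}
The first term is $O(h^3)$ by (i) and is even in $h$, so it is $O(h^4)$. The operator $\cH_s\cG$ is the derivative of $\epsilon[\phi,sm]$ with respect to $\phi$, so it is $O(h^2)$ by (i).

(iii) For $\ell=0$ the predictor is flat. Thus $\bar\epsilon=0$, $V[\phi,0]=0$ and $\epsilon[\phi,sm]=sh^2H(\gamma)m+O(h^3)$. Together with \eqref{eq:Vsplit}, this proves \eqref{eq:lead}.

Let $\phi(x)=x$ and $m=n_0+J_0k$, so that $H(\gamma_0)m=0$. Differentiating $HJ=0$ at $\gamma_0$ in a direction $k'$ shows that $DH[k']J_0k$ lies in the range of $H(\gamma_0)$. It is therefore orthogonal to $n_0$ and to $J_0k$, and
\begin{equation}\label{eq:stress}
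\tfrac12\,m\cdot DH[k']\,m=\tfrac12\,n_0\cdot DH[k']\,n_0=:E_0^{\mu\nu}k'_{\mu\nu}.
\end{equation}
So $\partial_FW(I,m)$ is constant, and both leading terms vanish.

Finally, $\cH_0n_0=0$, so $\epsilon=h^2\cH_0J_0k+\frac12h^4D^2\mathcal E[m,m]+O(h^5)$. Since $\mathcal E$ is a gradient, \eqref{eq:stress} says that $\frac12J_0^TD^2\mathcal E[m,m]=E_0$. Differentiating \eqref{eq:Ebar} at $\gamma_0$ gives $\cJ^*\cH_0\dot a=-\frac12h^2\omega_0G'(k)+O(h^4)$. By \eqref{eq:JH} we may replace $\dot a=J_0k+O(h)$ by $J_0k$ at the cost of $O(h^3)$. This proves \eqref{eq:leadE}.
\end{proof}

For tangential $k$, put $\hat k^{ij}=k^{ij}-\gamma_0^{ij}\operatorname{tr}k$. The map $k\mapsto\hat k$ is invertible. With $\varsigma=\gamma_0^{00}=\pm1$, the standard formula for $G'$ becomes
\begin{equation}\label{eq:ADM}
2G'^{00}=-\varsigma\,\partial_i\partial_j\hat k^{ij},\qquad
2G'^{0i}=\varsigma\,\partial_0\partial_j\hat k^{ij},\qquad
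2G'^{ij}=-\varsigma\,\partial_0^2\hat k^{ij}+\cdots,
\end{equation}
where each omitted term contains two derivatives in $x^1,x^2,x^3$.

There is a tangential homogeneous quadratic polynomial $k_0$ with $\frac12\omega_0G'(k_0)=E_0$. Indeed, the three equations in \eqref{eq:ADM} can be solved in turn, using a multiple of $(x^1)^2$ in $\hat k^{11}$, multiples of $x^0x^i$ in $\hat k^{ii}$, and multiples of $(x^0)^2$ in $\hat k^{ij}$.

\subsection{An Exponentially Accurate Solution}

\begin{proposition}\label{prop:approx}
For every small $\delta>0$ there are $\ell\in(0,\delta)$, constants $R_0,c>0$, and an analytic map $\phi_0$ with $\phi_0(0)=0$, with the following property. For all small $h>0$ there are real-analytic $\phi_h,m_h$ on $B_{2R_0}$ such that
\[
|\phi_h|+|\nabla\phi_h-I|+|m_h-n_0|\le\delta,\qquad\|\phi_h-\phi_0\|_{C^1}\le Ch^2,
\]
and $|\epsilon[\phi_h,m_h]|\le h^2e^{-c/h}$ on $B_{R_0}$.
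\end{proposition}

The norms in the proof combine majorant norms of Cauchy--Kovalevskaya theory \cite{Wagschal} with formal norms of the kind used for analytic symbols \cite{BK}. The last step is the classical truncation of a Gevrey series near its smallest term.

\begin{proof}
\emph{Step 1: an algebra of formal series.} Let $0<\rho_0\le\rho_1=\rho_2=\rho_3$. For a formal series $u=\sum u_{\alpha j}x^\alpha\hbar^j$, put
\[
\|u\|_s=\sum_{\alpha,j}|u_{\alpha j}|\,\rho^\alpha\,\frac{\alpha!}{d!}\,(1+d)^s,\qquad d=|\alpha|+j .
\]
For $s=0,1,2,3$, let $\A^s$ be the space on which this norm is finite. It is a Banach algebra, because $\binom{\alpha+\alpha'}{\alpha}\le\binom{d+d'}{d}$ and $1+d+d'\le(1+d)(1+d')$.

Let $\partial_\mu^{-1}$ denote integration from $x^\mu=0$. On a monomial of degree $d$, the operators $\partial_\mu$, $\partial_\mu^{-1}$ and $\hbar$ multiply $\|\cdot\|_0$ by $d/\rho_\mu$ (or $0$), $\rho_\mu/(d+1)$ and $1/(d+1)$, respectively. Consequently:
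\begin{itemize}
\item $\partial_\mu$, and division by $\hbar$ on multiples of $\hbar$, are bounded from $\A^{s+1}$ to $\A^s$;
\item $\partial_\mu^{-1}$ is bounded from $\A^s$ to $\A^{s+1}$;
\item $\hbar\partial_\mu$ is bounded on $\A^s$, and $\partial_i\partial_0^{-1}$ has norm at most $\rho_0/\rho_1$ there.
\end{itemize}
Set $h=\tau\hbar$ with a scalar parameter $\tau$. Then $T_r=\exp(\tau\hbar\,r\cdot\partial)$ on $\A^2$, and $D_r:\A^3\to\A^2$, are entire functions of $\tau$.

\emph{Step 2: the rescaled equations.} We take as unknown $U=(v,n,k)\in(\A^2)^{4+40+6}$, where $n$ is $\N$-valued and $k$ is tangential, and put
\[
\phi=x+\partial_0^{-1}v,\qquad m=n_0+n+J_0k .
\]
Let $U_0=(0,0,k_0)$. We have $\|x^\mu\|_2\le4\rho_1$ and $\|k_0\|_2\le C\rho_1^2$. For small $\rho_1$, substitution into their power series therefore makes $h^{-2}\epsilon$, $h^{-2}E$ and $h^{-3}V$ analytic $\A^2$-valued functions of $(\ell,\tau,U)$ near $(0,0,U_0)$.

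Their Taylor coefficients in $\tau$ are $\hbar^jP_j[\phi,m]$. By Lemma~\ref{lem:force}(ii), $h^{-3}V$ is divisible by $\tau\hbar$, and $h^{-2}E$ is divisible by $\tau^2\hbar^2$. It follows that
\[
\mathcal F(\ell,\tau,U)=\big(h^{-4}V,\ \ h^{-2}P\epsilon,\ \ h^{-4}E^{ij},\ \ h^{-4}E^{0\mu}|_{x^0=0}\big)
\]
is an analytic map into $(\A^1)^4\times(\A^2)^{40}\times(\A^0)^6\times(\A^0_\circ)^4$. Here $\A^0_\circ$ consists of the series in $\A^0$ that do not depend on $x^0$. By Lemma~\ref{lem:force}(iii), $\mathcal F(0,0,U_0)=0$.

\emph{Step 3: a right inverse of $D_U\mathcal F(0,0,U_0)$.} By Lemma~\ref{lem:force}(iii), the first two components of this derivative do not involve $k$. They have the form $(-\partial_\mu S^\mu,S')$, where $S^\mu$ and $S'$ are the linearisations of $\partial W/\partial(\partial_\mu\phi)$ and $P\partial_mW$. To attain a value $(f,f')$ it suffices to solve
\[
S^0+\partial_i\partial_0^{-1}S^i=-\partial_0^{-1}f,\qquad S'=f' .
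\]
As an operator on $(v,n)\in(\A^2)^{44}$, the left side is the matrix $D^2w(0,n_0)$ plus an operator of norm $O(\rho_0/\rho_1+\rho_1^2)$. By Proposition~\ref{prop:cell} it is invertible when $\rho_1$ and $\rho_0/\rho_1$ are small.

The remaining components are then adjusted with $k$, using \eqref{eq:leadE} and \eqref{eq:ADM}. Values $f^{0\mu}$ on $x^0=0$ are attained by putting a multiple of $\partial_1^{-2}f^{00}$ into $\hat k^{11}$ and a multiple of $\partial_0^{-1}\partial_i^{-1}f^{0i}$ into each $\hat k^{ii}$. Adding $\partial_0^{-2}q$ to $\hat k$ does not change these values. It changes $-2\varsigma G'^{ij}$ by $(\mathrm{Id}+O(\rho_0^2/\rho_1^2))q$, and this operator is invertible on $(\A^0)^6$. We fix $\rho$ accordingly and obtain a bounded right inverse.

By \eqref{eq:parity}, $\mathcal F$ commutes with the involution that replaces $\hbar$ by $-\hbar$ and applies $\iota$ to the $\N$-component. This involution fixes $U_0$, and averaging makes the right inverse commute with it. We apply the implicit function theorem on the real fixed subspaces. For small $\ell,\tau>0$ it gives a zero $U$ of $\mathcal F$, as close to $U_0$ as we wish, for which $\phi$ is even in $\hbar$. Fix such $\ell,\tau$, and put $\phi_0=\phi|_{\hbar=0}$.

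\emph{Step 4: the remaining equations.} We claim that $\epsilon=0$ as a formal series. Otherwise $\epsilon=h^p\epsilon_p(x)+O(h^{p+1})$ with $\epsilon_p\ne0$. Put $\gamma=\phi_0^*g_\ell$ and $\mathsf E=J(\gamma)^T\epsilon_p$. From $\mathcal F=0$ we get
\[
P\epsilon_p=0,\qquad \mathsf E^{ij}=0,\qquad \mathsf E^{0\mu}|_{x^0=0}=0 .
\]
We have $\cG(\nabla\phi_0\,Y)=J(\gamma)\mathcal L_Y\gamma+O(h)$. The coefficient of $h^p$ in $V=0$ is therefore the equation
\[
\partial_\mu\mathsf E^{\mu\nu}+\Gamma^\nu_{\mu\lambda}(\gamma)\,\mathsf E^{\mu\lambda}=0 .
\]
It expresses $\partial_0\mathsf E^{0\nu}$ linearly in terms of the $\mathsf E^{0\mu}$ and their tangential derivatives. Induction on the power of $x^0$ gives $\mathsf E=0$. Thus $\epsilon_p$ is orthogonal to $\N\oplus\operatorname{ran}J(\gamma)=\R^{50}$, a contradiction.

\emph{Step 5: truncation.} Let $u^{(N)}$ be the sum of the terms of $u$ with $j\le N$. The multinomial theorem gives $d!\le\alpha!\,j!\,8^{|\alpha|}2^j$, and $j!\le N^j$. Hence, for complex arguments,
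\begin{equation}\label{eq:trunc}
|u^{(N)}|\le\|u\|_0\qquad\text{if }|x^\mu|\le\rho_0/8\text{ and }|h|\le\tau/(2N).
\end{equation}
Apply this to $\phi$, $\nabla\phi-I$ and $m-n_0$, whose norms can be made as small as required through the choice of $\rho_1,\ell,\tau$. Note that $D_r\phi^{(N)}$ is an average of $r\cdot\nabla\phi^{(N)}$.

For large $N$ and $|x^\mu|\le\rho_0/16$, the function $h^{-2}\epsilon[\phi^{(N)},m^{(N)}]$ is therefore holomorphic and uniformly bounded on the disc $|h|\le\tau/(2N)$. By Step 4 it vanishes to order $N+1$ at $h=0$. By the Schwarz lemma it is at most $C2^{-N}$ for $|h|\le\tau/(4N)$.

We take $N=\lfloor\tau/(4h)\rfloor$, $(\phi_h,m_h)=(\phi^{(N)},m^{(N)})$ and $R_0=\rho_0/16$. Since $\phi$ is even, $(\phi-\phi_0)/\hbar^2\in\A^1$. The $C^1$ estimate then follows from \eqref{eq:trunc}.
\end{proof}

\subsection{Linearised Problem}
Let $u=(Y,n,k)$ take values in $\R^{4+40+6}$, with $n\in\N$ and $k$ tangential. We vary the fields by $\dot\phi=hY$ and $\dot m=n+J_0k$. No smoothness of $u$ is needed, since only point values occur. The areas vary by
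\[
\mathbb Su=h\cG Y+h^2(n+J_0k).
\]
Let $\mathbb Ku=h^{-2}\cH\mathbb Su$ be the variation of $h^{-2}\epsilon$. Let $\mathbb Lu$ be the variation of
\[
\Phi=(h^{-3}V,\ h^{-2}P\epsilon,\ h^{-2}E^{ij}).
\]
Finally, put
\[
\mathbb Mf=\big(h\cG^*f,\ Pf,\ (\cJ^*f)^{ij}\big),\qquad\Theta=\diag(h^2I_4,I_{40},I_6),
\]
so that
\begin{equation}\label{eq:MPhi}
\mathbb M(h^{-2}\epsilon)=\Theta\Phi .
\end{equation}

By Lemma~\ref{lem:force}(i), each of $\mathbb S,\mathbb K,\mathbb L,\mathbb M$ is a finite sum $\sum_rc_rT_r$ whose $50\times50$ coefficients are stencil functions. A subscript $*$ denotes the operator with coefficients frozen at \eqref{eq:base}. Its symbol is $\sum_rc_re^{r\cdot\zeta}$.

\begin{lemma}\label{lem:symbol}
Neither $\det\mathbb L_*(\zeta)$ nor $\det\mathbb M_*(\zeta)$ vanishes identically.
\end{lemma}

\begin{proof}
Take $\zeta=s\xi$ with $s\to0$. The three blocks of $\mathbb M_*(s\xi)f$ are
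\[
-2s\,\gamma_0(J_0^Tf)\xi+O(s^2),\qquad Pf,\qquad (J_0^Tf)^{ij}+O(s).
\]
Their leading terms determine $J_0^Tf$ and $Pf$, hence $f$. So $s^{-4}\det\mathbb M_*(s\xi)$ has a nonzero limit.

Let $\mathbb L(h,\zeta)$ be the symbol of $\mathbb L$ at $\ell=0$, $\phi(x)=x$, $m=n_0$. It does not depend on $x$, and $\mathbb L(0,\zeta)=\mathbb L_*(\zeta)$. Give its block rows the weights $p=(1,0,2)$ and its block columns the weights $q=(1,0,0)$. By Lemma~\ref{lem:force}(ii), as $h\to0$,
\[
h^{-p_a-q_b}\,\mathbb L(h,h\zeta)_{ab}\longrightarrow L(\zeta)_{ab}.
\]
Here $L$ is the linearisation, in $(\phi,n,k)$, of the leading terms of $(h^{-4}V,h^{-2}P\epsilon,h^{-4}E^{ij})$. So the Taylor series of $\mathbb L(h,\zeta)_{ab}$ has no terms of total degree below $p_a+q_b$, and
\[
\mathbb L_*(s\xi)_{ab}=s^{p_a+q_b}\big(L^{\rm pr}(\xi)_{ab}+O(s)\big),
\]
where $L^{\rm pr}_{ab}$ is the part of $L_{ab}$ of degree $p_a+q_b$.

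By Lemma~\ref{lem:force}(iii), $L^{\rm pr}(\xi)$ is block triangular. Its first diagonal block is $D^2w(0,n_0)$, up to the signs of four rows. By \eqref{eq:ADM}, its second is a nonzero multiple of $k\mapsto\hat k$. Both are invertible, so $s^{-20}\det\mathbb L_*(s\xi)$ has a nonzero limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}
Each determinant in Lemma~\ref{lem:symbol} is a nonzero finite sum $\sum_rd_re^{r\cdot\zeta}$. Let $\eta$ be a large multiple of a generic covector. Then each of the two sums has an exponent $r_*$ such that
\begin{equation}\label{eq:dom}
\sum_{r\ne r_*}|d_r|\,e^{\eta\cdot(r-r_*)+|r-r_*|}<|d_{r_*}| .
\end{equation}
For functions on $\R^4$, define
\[
\|u\|_-=\sup_x e^{-\eta\cdot x/h}|u(x)|,\qquad\|u\|_+=\sup_x e^{(|x|-\eta\cdot x)/h}|u(x)| .
\]
In both norms, $\|T_r\|\le e^{\eta\cdot r+|r|}$. By \eqref{eq:dom} and a Neumann series, $\sum_rd_rT_r$ is invertible. By Cramer's rule, $\mathbb L_*$ and $\mathbb M_*$ are then invertible in both norms, uniformly in $h$.

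Apply Proposition~\ref{prop:approx}, and let $a_h$ be the resulting area field. Define $\mathbb K,\mathbb L,\mathbb M$ on all of $\R^4$ by evaluating their coefficients at $(\phi_h,m_h)$ in $B_{R_0}$ and using the frozen coefficients elsewhere. These coefficients differ from the frozen ones by $O(\delta+h)$. We fix $\delta$ so small that $\mathbb L$ and $\mathbb M$ remain uniformly invertible in both norms for small $h$.

Linearising \eqref{eq:MPhi} shows that, in $B_{R_0/2}$, the quantity $(\Theta\mathbb L-\mathbb M\mathbb K)u$ is the variation of $\mathbb M$ applied to $h^{-2}\epsilon$. The coefficients of $\Theta\mathbb L-\mathbb M\mathbb K$ are therefore $O(e^{-c/h})$ in $B_{R_0/2}$, and they are bounded elsewhere. With $c'=\min(c,R_0/2)$ we obtain
\begin{equation}\label{eq:comm}
\|(\Theta\mathbb L-\mathbb M\mathbb K)u\|_-\le Ce^{-c'/h}\|u\|_+ .
\end{equation}

Let $R<R_0/8$. Given a bounded function $f$ on $B_R$, extend it by zero and put $u=\mathbb L^{-1}\Theta^{-1}\mathbb Mf$. Then $\|u\|_+\le Ch^{-2}\|f\|_+$ and $\mathbb M(f-\mathbb Ku)=(\Theta\mathbb L-\mathbb M\mathbb K)u$. Hence \eqref{eq:comm} gives
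\[
\|f-\mathbb Ku\|_-\le Ch^{-2}e^{-c'/h}\|f\|_+ .
\]
Set $\mathcal R_0f=h^{-2}\mathbb Su$ and $C_1=4(|\eta|+1)$. Removing the weights, we find for small $h$ that
\[
\sup_{B_{2R}}|\mathcal R_0f|\le Ch^{-4}e^{C_1R/h}\sup|f|,\qquad
\sup_{B_R}|f-\cH\mathcal R_0f|\le Ch^{-2}e^{(C_1R-c')/h}\sup|f| .
\]
Fix $R$ with $4C_1R<c'$. For small $h$, a Neumann series gives an operator $\mathcal R$, from bounded functions on $B_R$ to bounded functions on $B_{2R}$, with $\cH\mathcal Rf=f$ on $B_R$ and $\|\mathcal R\|\le e^{c/(3h)}$.

The deficit angles are smooth functions of finitely many normalised areas, with bounds independent of $h$. Therefore, on $B_R$,
\[
\epsilon(a_h+\mathcal Rf)=\epsilon(a_h)+f+\mathcal Q(f),
\]
where $\mathcal Q(0)=0$. On the set $\{\sup|f|\le2e^{-c/h}\}$, the map $\mathcal Q$ has Lipschitz constant at most $C\|\mathcal R\|^2e^{-c/h}$, which tends to zero. So $f\mapsto-\epsilon(a_h)-\mathcal Q(f)$ is a contraction of this set. Its fixed point gives an area field $a=a_h+\mathcal Rf$ whose deficit angles vanish in $B_R$.

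By \eqref{eq:ansatz} and Proposition~\ref{prop:approx}, $a=\bar a[\phi_0]+O(h^2)$. We restrict $a$ to the barycentres of the triangles of $\K_h(B_R)$ and use $\phi_0$ as the chart. In this chart the metric is close to $\gamma_0$, so the family is uniform. On each simplex, the map from areas to squared lengths is a fixed local diffeomorphism. The solution is therefore regular and satisfies $\delta_h\le Ch^2$. \qed

\appendix
\section{Supplementary Proofs}\label{app}

\subsection{Flat Lorentzian Triangulations}\label{app:flat}
Suppose that $t$ has a Lorentzian normal plane. Write its conormals in a null basis, so that $\gamma^{-1}(n,n')=n^+n'^-+n^-n'^+$. The number $\varrho(n)=\frac12\log|n^+/n^-|$ depends only on the hyperplane $\ker n$.

Let $n,n'$ be the normalised conormals $db_i,db_j$ of a simplex containing $t$, and put $\Delta=\varrho(n)-\varrho(n')$. Then $n^+n'^-=\pm\frac12e^{\Delta}$ and $n^-n'^+=\pm\frac12e^{-\Delta}$. For each of the four choices of signs, the definition of the angle gives
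\[
\theta^\sigma_t=\sgn(n^+n'^--n^-n'^+)\,\Delta .
\]
If the pairs $(i,j)$ are ordered cyclically around $t$, the sign is the same for all simplices. The sum of the angles then telescopes to zero.

\subsection{Proof of Proposition~\ref{prop:cell}}\label{app:cell}
We work in the lattice basis $e_1,\dots,e_4$. We will find $\gamma_0$ near a diagonal metric. Diagonal metrics are not regular, so we first write the linearised cell equations without inverting the area map.

\subsubsection{Linearised cell equations}
For a variation $u$ of the metric on $\sigma_\pi$, let $Z_\pi u=(d\log a_t^2[u])_t$ and $K_\pi u=(\kappa_t[u])_t$. Both maps are rational in $\gamma$. By \eqref{eq:kappa} and \eqref{eq:schlafli},
\begin{equation}\label{eq:ZK}
Z_\pi u\cdot K_\pi u'=Z_\pi u'\cdot K_\pi u .
\end{equation}
The ten triangles of $\sigma_\pi$ lie in distinct classes, so we may regard these vectors as elements of $\R^{50}$. Define a $290\times290$ matrix by
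\[
\mathsf L(\gamma)\big((u^\pi)_\pi,z\big)=\Big(\big(Z_\pi u^\pi-z|_{\sigma_\pi}\big)_\pi,\ \sum_\pi K_\pi u^\pi\Big),\qquad z\in\R^{50}.
\]
Its kernel contains a ten-dimensional space of \emph{trivial} solutions, for which $u^\pi$ does not depend on $\pi$. By \eqref{eq:ZK}, each $(u',z')\in\ker\mathsf L$ gives a functional that annihilates the range, namely
\begin{equation}\label{eq:coker}
\big((f^\pi)_\pi,f'\big)\longmapsto\sum_\pi K_\pi u'^\pi\cdot f^\pi-z'\cdot f' .
\end{equation}

Within one simplex we abbreviate $\pi_1,\dots,\pi_4$ to $1,\dots,4$. Edges then correspond to intervals $A$, such as $2$ or $123$, and triangles to pairs $(A,B)$ of adjacent intervals. Put $x_A=u(e_A,e_A)/\gamma(e_A,e_A)$, and let $u_{ab}$ be the matrix entries of $u$. For $\gamma=\diag(d_1,\dots,d_4)$,
\begin{equation}\label{eq:Z}
(Z_\pi u)(A,B)=x_A+x_B .
\end{equation}
If all these numbers vanish, then $x_2=x_{12}$ and $x_3=x_{23}=x_{123}$. The three pairwise sums of $x_1,x_2,x_3$ then vanish, so every $x_A$ other than $x_{1234}$ is zero. Hence $\ker Z_\pi$ is spanned by the tensor $\nu^\pi$ whose only nonzero entries are $\nu_{14}=\nu_{41}=d_1d_4$.

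In the dual basis $e^a$, the covectors $db_0,\dots,db_4$ are
\[
-e^1,\quad e^1-e^2,\quad e^2-e^3,\quad e^3-e^4,\quad e^4 .
\]
From \eqref{eq:kappa} we get, for every admissible diagonal metric,
\begin{equation}\label{eq:Knu}
K_\pi\nu^\pi\cdot z=z(2,3)-z(2,34)-z(12,3)+z(12,34).
\end{equation}
Thus $\sum_\pi c(\pi)K_\pi\nu^\pi=0$ exactly when $c$ changes sign under the exchanges of positions $(14)$, $(34)$ and $(12)$. These generate $S_4$, so $c$ must be a multiple of $\sgn$. The degeneracy of $Z_\pi$, and the resulting count of $23$ independent constraints per cell, were found in \cite{Dittrich}. In particular, the \emph{alternating mode}
\[
u^\pi=\sgn(\pi)\,\nu^\pi,\qquad z=0,
\]
lies in $\ker\mathsf L$ for every admissible diagonal metric. It is fixed by the point reflection, since reversing four symbols is an even permutation.

\subsubsection{The kernel at $\gamma=I$}
We show that it is spanned by the trivial solutions and the alternating mode. At $\gamma=I$, formula \eqref{eq:kappa} reads
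\begin{align*}
\kappa(1,2)&=\tfrac12(x_4-x_{34}),&\kappa(3,4)&=\tfrac12(x_1-x_{12}),\\
\kappa(1,23)&=u_{34}-u_{24},&\kappa(23,4)&=u_{12}-u_{13},\\
\kappa(2,34)&=u_{13}-u_{14},&\kappa(12,3)&=u_{24}-u_{14},\\
\kappa(2,3)&=u_{14},&\kappa(12,34)&=u_{14}+u_{23}-u_{13}-u_{24},\\
\kappa(1,234)&=\tfrac32(x_{234}-x_{23}-x_{34}+x_3),&\kappa(123,4)&=\tfrac32(x_{123}-x_{23}-x_{12}+x_2).
\end{align*}
The sums $\kappa(A)=\sum_B\kappa(A,B)$ are therefore
\begin{equation}\label{eq:rows}
\begin{gathered}
\kappa(1)=\tfrac12(x_3-x_{23}),\qquad\kappa(2)=u_{13},\qquad\kappa(3)=\tfrac12(x_1-x_{12}),\\
\kappa(12)=u_{23}-u_{13},\qquad\kappa(23)=u_{12}-u_{13}.
\end{gathered}
\end{equation}

Let $(u,z)\in\ker\mathsf L(I)$. By \eqref{eq:ZK}, $z$ is annihilated by the $24$ functionals \eqref{eq:Knu}. These have rank $23$, so their common kernel has dimension $27$. It contains all vectors
\[
z(A,B)=\alpha_A+\beta_B ,
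\]
where $\alpha,\beta$ are functions on the $14$ proper nonempty subsets. Such a vector vanishes only if $\alpha=-\beta$ is constant. These vectors therefore span a space of dimension $27$, and $z$ has this form.

By \eqref{eq:Z}, $\kappa(123,4)=\frac32(\alpha_{123}-\alpha_{23}-\alpha_{12}+\alpha_2)$. Summing over the six simplices around a triangle $(abc,d)$ gives
\begin{equation}\label{eq:three}
3\alpha_{abc}=2(\alpha_{ab}+\alpha_{bc}+\alpha_{ac})-(\alpha_a+\alpha_b+\alpha_c).
\end{equation}
This says that $|A|\alpha_A=U(e_A,e_A)$ for one symmetric tensor $U$. Subtracting the trivial solution given by $U$, we may assume $\alpha=0$. The triangles $(d,abc)$ show in the same way that $\beta$ satisfies \eqref{eq:three}.

In each simplex we now have $x_{12}=x_2$ and $x_{123}=x_{23}=x_3$, together with
\[
x_1+x_2=\beta_2,\qquad x_1+x_3=\beta_{23},\qquad x_2+x_3=\beta_3 .
\]
Hence $u_{12}=\frac12(\beta_3-\beta_{23})$ and $u_{13}=u_{23}=\frac12(\beta_{23}-\beta_2)$. By \eqref{eq:rows}, $\kappa(1)=\kappa(12)=0$ and
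\[
\kappa(23)=\tfrac12(\beta_2+\beta_3)-\beta_{23},\qquad
\kappa(2)=\tfrac12(\beta_{23}-\beta_2),\qquad\kappa(3)=\tfrac12(\beta_{23}-\beta_3).
\]
Sum the equations $\sum_\pi K_\pi u^\pi=0$ over the classes $(A,B)$ with $A$ fixed. For $A=\{a,b\}$ we get $\beta_{ab}=\frac12(\beta_a+\beta_b)$. For $A=\{a\}$ we then get $\sum_b(\beta_b-\beta_a)=0$. Together with \eqref{eq:three}, this shows that $\beta$ is constant.

After subtracting a multiple of the trivial solution $I$, we have $z=0$. Then $u^\pi=c(\pi)\nu^\pi$, and $c$ is a multiple of $\sgn$, as claimed.

\subsubsection{The hypersurface of degenerate cells}
Restrict $\mathsf L$ to a fixed complement of the trivial solutions. Its values lie in the $280$-dimensional space annihilated by the ten functionals \eqref{eq:coker} that come from trivial solutions. Identify this space with $\R^{280}$ by a fixed projection. These choices, made at $I$, remain valid on a Zariski-open set $\mathcal O$ of metrics. The determinant $\lambda(\gamma)$ of the resulting matrix is rational. Its zero set $\Sigma\subset\mathcal O$ consists of the metrics for which $\mathsf L$ has a nontrivial solution.

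The set $\Sigma$ contains the diagonal metrics in $\mathcal O$. At those near $I$, the reduced matrix has corank one. Its left and right null vectors are given by the alternating mode, so $d\lambda[\dot\gamma]$ is a nonzero multiple of $\sum_\pi K_\pi\nu^\pi\cdot\dot Z_\pi\nu^\pi$.

Of the four triangles in \eqref{eq:Knu}, only $(12,34)$ contains the edge changed by $\nu^\pi$. Differentiating its area gives
\begin{equation}\label{eq:first}
K_\pi\nu^\pi\cdot\dot Z_\pi\nu^\pi=-\frac{2d_1d_4}{(d_1+d_2)(d_3+d_4)}\;\dot\gamma(e_1+e_2,\,e_3+e_4).
\end{equation}
Summing over the orderings within $\{1,2\}$ and within $\{3,4\}$ cancels the denominator. The sum over all $\pi$ is $-8\sum_{a<b}\dot\gamma_{ab}$. Thus $\Sigma$ is a smooth hypersurface near $I$, with tangent space $\{\sum_{a<b}\dot\gamma_{ab}=0\}$ at every nearby diagonal metric.

Similarly, $d\det Z_\pi$ is a nonzero multiple of \eqref{eq:first}. Therefore
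\begin{equation}\label{eq:transv}
d\lambda\wedge d\det Z_\pi\ne0\quad\text{at }I,\text{ for every }\pi .
\end{equation}

\subsubsection{Choice of $\xi$}
Call $(\gamma,\xi)$, with $\gamma\in\Sigma$, \emph{nondegenerate} if the function
\[
\Lambda(v)=\lambda\big((I+v\xi^T)^T\gamma\,(I+v\xi^T)\big)
\]
has $\Lambda'(0)\ne0$ and $\Lambda''(0)$ is nondegenerate on $\ker\Lambda'(0)$. Equivalently, its bordered Hessian is invertible. This property does not depend on the defining function of $\Sigma$.

Let $y=(y_{ab})_{a<b}$ be the off-diagonal part of $\gamma$ with its mean removed, and set $y_{ba}=y_{ab}$. By the previous step, $\Sigma$ has near $I$ a defining function
\[
\sum_{a<b}\gamma_{ab}+\mathsf q(y)+O(|\gamma-I|^3)
\]
with a quadratic form $\mathsf q$. Since $\K$ is invariant under permutations of the axes, so is $\mathsf q$. The space of $y$ is the sum of two absolutely irreducible representations of $S_4$, of dimensions two and three. Hence
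\[
\mathsf q(y)=c_1\sum_{a<b}y_{ab}^2+c_2\sum_a\Big(\sum_{b\ne a}y_{ab}\Big)^2
\]
for some constants $c_1,c_2$, which we do not need to compute.

At $\gamma=I$, put $y_{ab}=v_a\xi_b+v_b\xi_a$. For $\xi\ne0$ the condition $\sum_{a<b}y_{ab}=0$ defines a hyperplane of vectors $v$. On this hyperplane, the form to be tested is
\[
|v|^2\sum_{a<b}\xi_a\xi_b+\mathsf q(y).
\]
There are three cases.
\begin{itemize}
\item Suppose $c_1+2c_2\ne-3$. For $\xi=(1,1,1,1)$ the form is $(6+2c_1+4c_2)|v|^2$, which is nondegenerate.
\item Suppose $c_1+2c_2=-3$ and $c_1+c_2\ne-3$, and take $\xi=(1,1,1,0)$. On the plane $v_4=v_1+v_2+v_3=0$, the form is $(3+c_1+c_2)|v|^2$. The vector $(1,1,1,-2)$ is orthogonal to this plane by symmetry, and there the form has the value $21+24c_1+48c_2=-51$.
\item Otherwise $c_1=-3$ and $c_2=0$. For $\xi=(1,-1,0,0)$ the form is $-|v|^2-3\sum y_{ab}^2$, which is negative definite.
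\end{itemize}
In each case we have found $\xi$ such that $(I,\xi)$ is nondegenerate.

\subsubsection{Completion of the proof}
Consider the following conditions on a diagonal metric $\gamma_*$: it is admissible and lies in $\mathcal O$; $\xi$ is non-null; $(\gamma_*,\xi)$ is nondegenerate; and \eqref{eq:transv} holds at $\gamma_*$. They are Zariski-open in $(d_1,\dots,d_4)$ and hold at $I$. So they hold at some $\gamma_*$ of each signature.

By \eqref{eq:transv}, the zero set of each $\det Z_\pi$ is nowhere dense in $\Sigma$ near $\gamma_*$. We can therefore choose a regular $\gamma_0\in\Sigma$ near $\gamma_*$ for which $\xi$ is non-null and $(\gamma_0,\xi)$ is nondegenerate.

Near $\gamma_0$ the variables $u^\pi$ can be eliminated. By \eqref{eq:kappa},
\[
\sum_\pi K_\pi Z_\pi^{-1}=-\omega^{-1}\diag(\mathsf a)\,H\,\diag(\mathsf a).
\]
Invertible analytic row and column operations thus bring $\mathsf L$ to the form $I_{240}\oplus M\oplus0_{10}$, where $M=PH|_\N$. Both $\lambda$ and $\det M$ generate the ideal of $280\times280$ minors of $\mathsf L$, so they agree up to a nonvanishing factor. Since $d\lambda\ne0$, the kernel of $M(\gamma_0)$ is a line $\R n_0$, and $H(\gamma_0)n_0=0$.

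Along $\Sigma$ near $\gamma_*$, the kernel of $\mathsf L$ modulo trivial solutions is a continuously varying line. The point reflection acts on it by a sign, which is $+1$ at $\gamma_*$. Hence $\iota n_0=n_0$.

Finally, complete the square in $n$. An analytic change of variables $n=C(v)(\beta,n')$, linear in $(\beta,n')\in\R\times\R^{39}$ and with $n_0=C(0)(1,0)$, gives
\[
w=\tfrac12\tilde\Lambda(v)\beta^2+\tfrac12\,n'\cdot M'(v)n' .
\]
Here $M'$ is invertible and $\tilde\Lambda$ is a nonvanishing multiple of $\Lambda$. Since $\partial_nw(0,n_0)=0$, this change of variables preserves invertibility of the Hessian. In the new variables the Hessian is
\[
\begin{pmatrix}\frac12\tilde\Lambda''(0)&\tilde\Lambda'(0)^T\\ \tilde\Lambda'(0)&0\end{pmatrix}\oplus M'(0),
\]
which is invertible because $(\gamma_0,\xi)$ is nondegenerate. \qed

\end{document}
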